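\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\step}[1]{\xrightarrow{#1}}
\begin{document}

\title{A short proof of the asimulation characterization of intuitionistic predicate formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov showed that the first-order formulas invariant
under asimulations are, up to equivalence, the standard translations of
intuitionistic predicate formulas. We prove this without saturated models
or elementary extensions. A single use of compactness bounds the number of
rounds of asimulation that matter for a given formula. The required
intuitionistic formula is then a disjunction of conjunctions drawn from an
explicit finite set. The same argument gives the characterization by
$k$-asimulations and the characterization over any first-order
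axiomatizable class, including Kripke models with or without constant
domain.
\end{quote}

By van Benthem's theorem \cite{vB}, invariance under bisimulations singles
out modal logic inside first-order logic. Olkhovikov found the
corresponding notion for intuitionistic logic, called asimulation, first
in the propositional case \cite{Ol1} and then in the predicate case
\cite{Ol2}. His proof of the predicate theorem uses compactness twice to
reduce the problem to a pair of models. It then passes to
$\omega$-saturated elementary extensions and builds an asimulation between
them by realizing three kinds of types. A separate argument treats the
parametrized notion of $k$-asimulation. Later work generalizes the
characterization \cite{Ol3} or refers back to this proof \cite{OBZ}, and
we know of no published proof that avoids saturation.

The proof below rests on one observation. Give each round of an
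asimulation its own relation symbols, and write down that round $m+1$
answers the challenges of round $m$. A model of all these sentences
contains an asimulation, namely the union of the rounds, while finitely
many of them speak of only finitely many rounds. So compactness reduces
the main theorem directly to the parametrized one, which has a short
finitary proof.

The general techniques are not ours. Describing two models and a
back-and-forth system in one theory is Lindstr\"om's device \cite{Li}, and
cutting off an infinite game after finitely many rounds is in the spirit
of Keisler's finite approximations \cite{Ke}. Reduction to finitely many
rounds is also the plan of Otto's proof of the modal theorem \cite{Ot},
where it is achieved by locality. Our Lemma~\ref{L:pres} is a version of
\cite[Lemma 1]{Ol2}. Our Lemma~\ref{L:test} uses the three kinds of
separating formulas from the proof of \cite[Theorem 1]{Ol2}, arranged into
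finite sets in the manner of Fra\"{\i}ss\'e and Hintikka. Both lemmas are
proved here in full. Our contribution is the direct passage from the
parametrized theorem to the main one, which makes the whole saturation
argument unnecessary.

Section~\ref{S:prel} fixes notation. Section~\ref{S:param} proves the
parametrized characterization, and Section~\ref{S:main} derives the main
theorem from it. Section~\ref{S:rest} treats axiomatizable classes, and
Section~\ref{S:concl} contains closing remarks.

\section{Preliminaries}\label{S:prel}

A \emph{vocabulary} $\Theta$ consists of binary letters $R,E$ and further
predicate letters of positive arity, which we call \emph{proper}. Each
proper letter $P'$ of arity $r+1$ corresponds to an $r$-ary intuitionistic
letter $P$. Models are arbitrary classical $\Theta$-models, so nothing is
assumed about $R$ or $E$. We write $\varphi$ for a first-order formula
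with identity, $i,j$ for intuitionistic formulas without identity, and
$\bar w_l$ for $w_1,\dots,w_l$, where $l\geq0$. The \emph{standard
translation} commutes with $\wedge$ and $\vee$, and its other clauses are
as follows, with $y$ fresh:
\begin{align*}
ST(P(\bar z),x)&=P'(x,\bar z),\qquad ST(\bot,x)=(x\neq x),\\
ST(i\to j,x)&=\forall y\,(R(x,y)\to(ST(i,y)\to ST(j,y))),\\
ST(\exists w\,i,x)&=\exists w\,(E(x,w)\wedge ST(i,x)),\\
ST(\forall w\,i,x)&=\forall y\,\forall w\,((R(x,y)\wedge E(y,w))\to ST(i,y)).
\end{align*}
An \emph{$l$-atom} is a formula $P(\bar z)$ whose variables are among
$\bar w_l$, in any order and with repetitions allowed. The \emph{depth}
$d(i)$ is the nesting depth of $\to,\exists,\forall$ in $i$. The empty
disjunction is $\bot$ and the empty conjunction is $\bot\to\bot$.

An \emph{$l$-ary point} of a model $M$ is a tuple $s=(M,a,\bar b_l)$ with
$a,\bar b_l$ in $M$. We evaluate $\varphi(x,\bar w_l)$ at $s$ by assigning
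$a$ to $x$ and $\bar b_l$ to $\bar w_l$, and we abbreviate
$s\models ST(i,x)$ to $s\models i$. There are three kinds of steps between
points of a model:
\begin{align*}
(M,a,\bar b_l)&\step{R}(M,a',\bar b_l) &&\text{if }R^M(a,a'),\\
(M,a,\bar b_l)&\step{E}(M,a,\bar b_l,b') &&\text{if }E^M(a,b'),\\
(M,a,\bar b_l)&\step{RE}(M,a',\bar b_l,b') &&\text{if }R^M(a,a')\text{ and }E^M(a',b').
\end{align*}
For an $l$-ary point $s$, the translation therefore says:
\begin{align*}
s\not\models i\to j &\iff s'\models i\text{ and }s'\not\models j
   \text{ for some $s'$ with }s\step{R}s',\\
s\models\exists w_{l+1}\,i &\iff s'\models i
   \text{ for some $s'$ with }s\step{E}s',\\
s\not\models\forall w_{l+1}\,i &\iff s'\not\models i
   \text{ for some $s'$ with }s\step{RE}s'.
\end{align*}
By renaming bound variables, we can always arrange that an outermost
quantifier evaluated at an $l$-ary point binds $w_{l+1}$.

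When two models $M,N$ are compared we take them to be disjoint, replacing
one by a copy if necessary. A \emph{link} is an ordered pair $(s,t)$ of
points of equal arity, one of $M$ and one of $N$, in either order.

The only outside result used in the proof is the compactness theorem: an
unsatisfiable set of first-order sentences has a finite unsatisfiable
subset. We apply it to a language with two sorts \cite[Section 4.3]{En}.

\section{Characterization via finite chains}\label{S:param}

\begin{definition}\label{D:answer}
For sets $A,B$ of links between $M$ and $N$, write $A\lhd B$ if every link
$(s,t)\in A$, of any arity $l$, satisfies the following:
\begin{align}
&\text{every $l$-atom true at $s$ is true at $t$;}\label{c1}\\
&\text{if $t\step{R}t'$, there is $s'$ with $s\step{R}s'$ and
  $(s',t'),(t',s')\in B$;}\label{c2}\\
&\text{if $s\step{E}s'$, there is $t'$ with $t\step{E}t'$ and
  $(s',t')\in B$;}\label{c3}\\
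&\text{if $t\step{RE}t'$, there is $s'$ with $s\step{RE}s'$ and
  $(s',t')\in B$.}\label{c4}
\end{align}
\end{definition}

\begin{definition}\label{D:chain}
A \emph{$k$-chain from $p$ to $q$} is a sequence
$A_0\lhd A_1\lhd\dots\lhd A_k$ with $(p,q)\in A_0$. A formula
$\varphi(x,\bar w_n)$ is \emph{invariant under $k$-chains} if, for all
$n$-ary points $p,q$ with a $k$-chain from $p$ to $q$, $p\models\varphi$
implies $q\models\varphi$.
\end{definition}

The relation $A\lhd B$ persists when proper letters are dropped from both
models, and when new ones are added with empty interpretations. Invariance
is thus the same for all vocabularies containing the letters of $\varphi$.
So, until Section~\ref{S:rest}, we take $\Theta$ to be finite and to
contain the letters of the formulas under discussion.

\begin{lemma}\label{L:pres}
If $k>d(i)$, then $ST(i,x)$ is invariant under $k$-chains.
\end{lemma}

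\begin{proof}
We use induction on $i$, for all $k$ and all arities at once. Let
$A_0\lhd\dots\lhd A_k$, let $(s,t)\in A_0$ be $l$-ary, and let
$s\models i$. Atoms are covered by \eqref{c1}, since $k\geq1$, and the
cases of $\bot,\wedge,\vee$ are immediate. In the remaining cases the
immediate subformulas of $i$ have depth less than $k-1$. By the induction
hypothesis for the chain $A_1\lhd\dots\lhd A_k$, their truth is preserved
along every link in $A_1$.

\emph{Case 1:} $i=j\to j'$. Suppose that $t\step{R}t'$ and $t'\models j$,
and take $s'$ from \eqref{c2}. The link $(t',s')$ gives $s'\models j$.
Hence $s'\models j'$, and the link $(s',t')$ gives $t'\models j'$.

\emph{Case 2:} $i=\exists w_{l+1}\,j$. Choose $s'$ with $s\step{E}s'$ and
$s'\models j$. The point $t'$ given by \eqref{c3} satisfies $j$.

\emph{Case 3:} $i=\forall w_{l+1}\,j$. Suppose that $t\step{RE}t'$. The
point $s'$ given by \eqref{c4} satisfies $j$, and so $t'$ does too.

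In each case $t\models i$.
\end{proof}

For the converse we list the formulas that are needed to survive $k$
rounds.

\begin{definition}\label{D:test}
Let $F_0^l=\varnothing$ for all $l$. Let $F_{k+1}^l$ consist of the
$l$-atoms and the formulas
\[
\bigwedge X\to\bigvee Y,\qquad
\exists w_{l+1}\bigwedge Z,\qquad
\forall w_{l+1}\bigvee Z,
\]
where $X,Y\subseteq F_k^l$ and $Z\subseteq F_k^{l+1}$. For an $l$-ary
point $s$, put $F_k(s)=\{i\in F_k^l\mid s\models i\}$.
\end{definition}

By induction on $k$, each $F_k^l$ is a finite set of intuitionistic
formulas with free variables among $\bar w_l$.

\begin{lemma}\label{L:test}
Given $M$ and $N$, let $B_k$ be the set of links $(s,t)$ with
$F_k(s)\subseteq F_k(t)$. Then $B_{k+1}\lhd B_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $(s,t)\in B_{k+1}$ be $l$-ary. Condition \eqref{c1} holds because
$F_{k+1}^l$ contains the $l$-atoms.

\emph{Condition \eqref{c2}.} Let $t\step{R}t'$, and put $X=F_k(t')$ and
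$Y=F_k^l\setminus X$. The formula $\bigwedge X\to\bigvee Y$ fails at $t$,
hence at $s$. A witness $s'$ to this failure has $F_k(s')=X=F_k(t')$.

\emph{Condition \eqref{c3}.} Let $s\step{E}s'$, and put $Z=F_k(s')$. The
formula $\exists w_{l+1}\bigwedge Z$ holds at $s$, hence at $t$. A witness
$t'$ has $F_k(s')\subseteq F_k(t')$.

\emph{Condition \eqref{c4}.} Let $t\step{RE}t'$, and put
$Z=F_k^{l+1}\setminus F_k(t')$. The formula $\forall w_{l+1}\bigvee Z$
fails at $t$, hence at $s$. A witness $s'$ to this failure satisfies no
member of $Z$, so $F_k(s')\subseteq F_k(t')$.
\end{proof}

\begin{theorem}\label{T:param}
A formula $\varphi(x,\bar w_n)$ is equivalent to the standard translation
of an intuitionistic formula iff it is invariant under $k$-chains for some
$k$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:pres} gives one direction. For the other, let $\varphi$ be
invariant under $k$-chains, and put
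\begin{equation}\label{E:i}
i=\bigvee\Bigl\{\,\bigwedge F_k(p)\Bigm|
  p\text{ is an $n$-ary point and }p\models\varphi\,\Bigr\}.
\end{equation}
The disjunction is finite, since $F_k^n$ has finitely many subsets. Every
point satisfying $\varphi$ satisfies its own disjunct. Conversely, if
$q\models i$, then $F_k(p)\subseteq F_k(q)$ for some $p\models\varphi$. By
Lemma~\ref{L:test}, $B_k\lhd B_{k-1}\lhd\dots\lhd B_0$ is a $k$-chain from
$p$ to $q$, so $q\models\varphi$.
\end{proof}

\noindent\emph{Remark} (not used later). Theorem~\ref{T:param} is
equivalent to \cite[Theorem 2]{Ol2}, which is stated for $k$-asimulations.
In a $k$-asimulation, both points of a link carry a list of $h$ earlier
worlds, which is extended at each $R$-step or $RE$-step. Call $g=h+l-n$
the weight of such an $l$-ary link. The initial link has weight $0$, and
the three steps raise the weight by $1$, $1$ and $2$. Condition \eqref{c1}
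is always required, \eqref{c2} and \eqref{c3} are required when $g<k$, and
\eqref{c4} when $g+1<k$.

A $2k$-asimulation yields a $k$-chain: let $A_m$ consist of its links of
weight at most $2m$, with the lists erased. A $(k+1)$-chain yields a
$k$-asimulation: admit a link of weight $g$ if, with its lists erased, it
lies in some $A_m$ with $m\leq\min(g,k)$. Hence invariance for some $k$
means the same for both notions.

\section{The main result}\label{S:main}

\begin{definition}\label{D:asim}
An \emph{asimulation from $p$ to $q$} is a set $A$ of links such that
$(p,q)\in A$ and $A\lhd A$. \emph{Invariance under asimulations} is
defined as in Definition~\ref{D:chain}, with asimulations in place of
$k$-chains.
\end{definition}

These are Definitions 4 and 5 of \cite{Ol2} in our notation.\footnote{The
atomic clause is displayed there for $P(x,\bar w_l)$. It must be read as
covering all atoms in these variables, as in \eqref{c1}, since otherwise a
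translation such as $P(x,w_2,w_1)$ would not be invariant. The narrower
reading admits more asimulations, so the implication from invariance to
definability proved here holds for it as well.}

\begin{lemma}\label{L:comp}
If $\varphi(x,\bar w_n)$ is invariant under asimulations, then it is
invariant under $k$-chains for some $k$.
\end{lemma}

\begin{proof}
Take a language with two sorts, each with its own copy of $\Theta$ and
with $n+1$ constants. For all $m,l\geq0$ add two relation symbols, both
written $A_m$. One takes $l+1$ arguments of the first sort followed by
$l+1$ of the second, and the other takes them in the opposite order. A
structure for this language is just a pair of models $M,N$, with $n$-ary
points $p$ of $M$ and $q$ of $N$, and a sequence $A_0,A_1,\dots$ of sets
of links. Let $\Gamma$ be the set of first-order sentences saying that
\[
p\models\varphi,\qquad q\not\models\varphi,\qquad (p,q)\in A_0,\qquad
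A_m\lhd A_{m+1}\quad(m=0,1,\dots).
\]
Here $A_m\lhd A_{m+1}$ is expressed by writing out \eqref{c1}--\eqref{c4}
for each arity and each order of the sorts, with one sentence per atom in
\eqref{c1}. For example, \eqref{c2} becomes the universal closure of
\begin{multline*}
\bigl(A_m(x,\bar w_l;y,\bar z_l)\wedge R(y,y')\bigr)\to\\
\exists x'\bigl(R(x,x')\wedge A_{m+1}(x',\bar w_l;y',\bar z_l)
\wedge A_{m+1}(y',\bar z_l;x',\bar w_l)\bigr).
\end{multline*}

In a model of $\Gamma$, the union $\bigcup_m A_m$ would be an asimulation
from $p$ to $q$, contrary to the invariance of $\varphi$. So $\Gamma$ is
unsatisfiable, and by compactness so is some finite
$\Gamma_0\subseteq\Gamma$. Choose $k$ such that $\Gamma_0$ contains
sentences from $A_m\lhd A_{m+1}$ only for $m<k$. A $k$-chain from a point
satisfying $\varphi$ to a point falsifying $\varphi$, continued by
$A_m=\varnothing$ for $m>k$, would give a model of $\Gamma_0$. Hence there
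is no such chain.
\end{proof}

\begin{theorem}[{\cite[Theorem 4]{Ol2}}]\label{T:main}
The standard translations of intuitionistic formulas are, up to logical
equivalence, exactly the formulas $\varphi(x,\bar w_n)$ that are invariant
under asimulations.
\end{theorem}

\begin{proof}
An asimulation $A$ gives a $k$-chain $A\lhd\dots\lhd A$ for every $k$, so
translations are invariant by Lemma~\ref{L:pres}. The converse follows
from Lemma~\ref{L:comp} and Theorem~\ref{T:param}.
\end{proof}

\section{Criteria for axiomatizable classes}\label{S:rest}

The argument never alters a model, so it can be carried out inside any
axiomatizable class.

\begin{theorem}\label{T:rel}
Let $\Theta$ be any vocabulary, $T$ a set of $\Theta$-sentences, and
$\varphi(x,\bar w_n)$ a $\Theta$-formula. The following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi$ is invariant under asimulations between models of $T$;
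\item[(b)] for some $k$, $\varphi$ is invariant under $k$-chains between
models of $T$;
\item[(c)] in the models of $T$, $\varphi$ is equivalent to a
$\Theta$-formula of the form $ST(i,x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L:pres}, whose proof does not need $\Theta$ to be finite, shows
that (c) implies (b). Constant chains show that (b) implies (a).

Assume (a). Add to $\Gamma$ a copy of $T$ for each sort, and obtain
$\Gamma_0$ and $k$ as in Lemma~\ref{L:comp}. Only finitely many proper
letters occur in $\Gamma_0$. Form the sets $F_m^l$ from these letters, and
define $i$ by \eqref{E:i} with $p$ ranging over points of models of $T$.
In these models $\varphi$ implies $ST(i,x)$. Suppose that a point $q$ of a
model of $T$ satisfied $i$ but not $\varphi$. Then
$F_k(p)\subseteq F_k(q)$ for some point $p\models\varphi$ of a model of
$T$. By Lemma~\ref{L:test}, setting $A_m=B_{k-m}$ for $m\leq k$ and
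$A_m=\varnothing$ for $m>k$ would give a model of $\Gamma_0$, which is
impossible. So (c) holds.
\end{proof}

If $T$ axiomatizes the $\Theta$-models in a class $K$, the equivalence of
(a) and (c) is the criterion of \cite[Theorem 6]{Ol2}. In particular, it
applies to intuitionistic Kripke models and to those with constant domain.
Both classes are closed under dropping proper letters and adding empty
ones, so for them the choice of vocabulary is again immaterial.

\section{Conclusion and further research}\label{S:concl}

The three characterizations of \cite{Ol2} thus follow from one induction
on formulas, one finite list of test formulas and one use of compactness.
The last section of \cite{Ol2} also announces a proof that uses only
countable models, by means of recursive saturation. The present proof has
this feature at no extra cost. The set $\Gamma$ of Lemma~\ref{L:comp} is
countable, so by the L\"owenheim--Skolem theorem it has an at most
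countable model if it has any. Invariance under asimulations between at
most countable models is therefore already enough for
Theorem~\ref{T:main}.

Compactness gives no estimate of $k$ in terms of $\varphi$, and it is
unavailable over finite models. In the modal case, the locality argument
of \cite{Ot} both bounds $k$ and applies to finite models. We have not
examined whether either of these features extends to intuitionistic
predicate logic.

\end{document}
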